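\documentclass[oneside,10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lnat}{\mathcal{L}_{\nat}}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\ld}{\mathcal{L}_{\D}}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\cdp}{\mathsf{CD}^{+}}
\newcommand{\cdt}{\mathsf{CD}^{+}_{\T}}
\newcommand{\ckf}{\mathsf{CKF}}
\newcommand{\ctkf}{\mathsf{CT}[\mathsf{KF}+\mathsf{Cons}]}

\begin{document}

\title{On Determinate Truth and its Classical Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

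\begin{abstract}
Castaldo and Nicolai showed that Fujimoto and Halbach's theory $\cdp$ admits a definition of determinateness in terms of truth. The resulting theory is the classical closure of Kripke--Feferman truth, its $\omega$-models are the classical closures of consistent fixed points, and it is mutually interpretable with $\cdp$. We give a short and self-contained proof. Each compositional axiom for determinateness splits, according as the sentence concerned is true or not, into the two Kripke--Feferman clauses for that sentence. This one equivalence replaces the separate derivations of each theory in the other, and it also supplies the interpretation in $\cdp$. We identify exactly the assumption about non-sentences that the identity of the two theories requires.
\end{abstract}

\maketitle

\section{Determinateness (and Kripkean Truth)}

\noindent This paper gives a new proof of the main theorem of Castaldo and Nicolai \cite{cani}. The proof rests on one observation about how determinateness and Kripkean truth are related, which we explain first.

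\subsection{Two descriptions of one theory}

Feferman's $\kf$ \cite{fef91} describes Kripke's fixed points \cite{kri75} in classical logic, but its truth predicate does not commute with negation. The theory $\cdp$ of Fujimoto and Halbach \cite{fuha} has a type-free truth predicate that commutes with all logical operations. It avoids paradox by confining disquotation to \emph{determinate} sentences, and it takes determinateness as primitive.

Castaldo and Nicolai remove this primitive: they call a sentence determinate if it is true that it is true, or true that it is false. Under this definition the axioms of $\cdp$ become a theory $\cdt$ of truth alone. They then describe the same theory in a second way, as the \emph{classical closure} $\ckf$ of $\kf$, in which the laws of $\kf$ hold beneath an outer layer of classical truth.

\subsection{From two inclusions to one equivalence}

The argument of \cite[\S\S3--4]{cani} proceeds axiom by axiom. Each theory is verified in the intended models, and each is derived in the other. The reduction to $\cdp$ passes through a typed theory $\ctkf$ and relies on \cite[Theorem 7.12]{fuha}.

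We start from an idea in the proof of that theorem of Fujimoto and Halbach: the sentences that are both determinate and true behave like the truths of $\kf$. Our observation is that this holds one sentence at a time, and reversibly. The axiom saying when $\vphi$ is determinate can be split into the case where $\vphi$ is true and the case where it is not. The first half \emph{is} the $\kf$ clause for the truth of $\vphi$, and the second \emph{is} the $\kf$ clause for its falsity. So both inclusions come at once, and the models need to be examined for one theory only.

\subsection{Summary of the Main Results}

We prove the following, which covers items (a) and (b) of \cite[\S1.5]{cani} and the comparison with $\ctkf$ in \cite[\S4]{cani}.
\begin{enumerate}[label=(\alph*)]
\item $\cdt$ and $\ckf$ are identical over the assumption (N) below (Prop.~\ref{prop:id}).
\item A set of sentences is an $\omega$-model of either theory just in case it is the classical closure of a consistent fixed point. In particular, both theories are consistent (Prop.~\ref{prop:cat}).
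\item $\cdt$, $\ckf$, $\cdp$ and $\ctkf$ are mutually $\lnat$-interpretable (Prop.~\ref{prop:int}).
\end{enumerate}
The assumption (N) concerns only numbers that do not code sentences; its instances for sentences are theorems of both theories. It is not stated in \cite{cani}, but under the usual coding the identity is false without it, and no weaker assumption will do (\S\ref{sec:ass}). Parts (b) and (c) do not assume it.\footnote{All comments on the wording of \cite{cani} refer to the arXiv version.}

\subsection{Technical Preliminaries}

As in \cite{cani}, $\lnat$ is the language of arithmetic with symbols for elementary syntactic operations, $\lt=\lnat\cup\{\T\}$, and $\ld=\lt\cup\{\D\}$. The primitive logical operations are $\neg,\land,\forall$. Every theory contains $\mathsf{PA}$ and induction for its whole language. An \emph{$\lnat$-interpretation} replaces the non-arithmetical predicates by formulae and changes nothing else.

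We identify expressions with their codes. The letters $s,t$ range over closed terms, $t^\circ$ is the value of $t$, and $\bar x$ is the numeral of $x$. Unless we say otherwise, `sentence' means $\lt$-sentence, and $\vphi,\psi$ range over sentences. In argument position $\neg$ is the negation function on codes, and $\F x$ abbreviates $\T\neg x$. We use a usual coding, in which $0$ is not a sentence and $\neg x$ is a sentence only if $x$ is. The \emph{components} $\psi_i$ of a conjunction are its two conjuncts, and those of $\forall v\psi$ are its instances $\psi(t/v)$. We write $\bigwedge_i\psi_i$ for a sentence of either form.

A \emph{predicate} is a formula with one free variable or, when we work in $\nat$, a set. A predicate $X$ is \emph{consistent} if no sentence $\vphi$ has both $X\vphi$ and $X\neg\vphi$. It is \emph{regular} if $X\vphi(s)\lra X\vphi(t)$ whenever $s^\circ=t^\circ$ and $\vphi(v)$ has at most $v$ free.

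\section{$\cdp$ and the Kripkean Clauses}

The following table lists the Strong Kleene conditions $X^+\vphi$ and $X^-\vphi$ for the truth and the falsity of $\vphi$ relative to a predicate $X$, and the condition $\Delta\vphi$ for its determinateness.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\vphi & X^+\vphi & X^-\vphi & \Delta\vphi\\ \hline
s=t & s^\circ=t^\circ & s^\circ\neq t^\circ & \top\\
\T t & Xt^\circ & X\neg t^\circ & \D t^\circ\\
\neg\psi & X\neg\psi & X\psi & \D\psi\\
\bigwedge_i\psi_i & \forall i\,X\psi_i & \exists i\,X\neg\psi_i &
\forall i\,\D\psi_i\lor\exists i\,(\D\psi_i\land\T\neg\psi_i)
\end{array}
\]

\begin{dfn}[$\cdp$]
The axioms of $\cdp$, in which Greek letters range over $\ld$, are:
\begin{align}
&\T(s=t)\lra s^\circ=t^\circ \tag{T1}\\
&\D t^\circ\lra\T(\D t) \tag{T2$^+$}\\
&\D t^\circ\to(\T(\T t)\lra\T t^\circ) \tag{T3}\\
&\T\neg\vphi\lra\neg\T\vphi \tag{T4}\\
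&\textstyle\T\bigwedge_i\psi_i\lra\forall i\,\T\psi_i \tag{T5, T6}\\
&\D\vphi\lra\Delta\vphi,\text{ for each row of the table} \tag{D1, D2, D4--D6}\\
&\D(\D t)\lra\D t^\circ \tag{D3}\\
&\text{$\T$ and $\D$ are regular.} \tag{R1, R2}
\end{align}
\end{dfn}

\begin{dfn}
A predicate $X$ is \emph{Kripkean at $\vphi$} if
\[
X\vphi\lra X^+\vphi\qquad\text{and}\qquad X\neg\vphi\lra X^-\vphi.
\]
It is \emph{Kripkean} if this holds at all sentences, and \emph{Kleene} if it holds at all non-atomic ones. A predicate $Y$ is a \emph{closure} of $X$ if it satisfies T1 and T4--T6 for $\lt$, and $Y(\T t)\lra Xt^\circ$ for all $t$. Note that closures are Kleene.
\end{dfn}

The observation announced above concerns predicates $X$ such that
\begin{equation}\label{eq:split}
Xx\lra\D x\land\T x\qquad\text{and}\qquad X\neg x\lra\D x\land\neg\T x.
\end{equation}
It does not matter whether $\D$ is primitive or defined.

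\begin{lemma}[Splitting]\label{lem:split}
Assume \textup{T1}, \textup{T3--T6}, and \eqref{eq:split} for every sentence $x$. Let $\vphi$ be a sentence; if it is $\T t$, assume \eqref{eq:split} for $x=t^\circ$ as well. Then $\D\vphi\lra\Delta\vphi$ holds iff $X$ is Kripkean at $\vphi$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:split2}
X^+\vphi\lra\Delta\vphi\land\T\vphi\qquad\text{and}\qquad X^-\vphi\lra\Delta\vphi\land\neg\T\vphi.
\end{equation}
In the first row this is T1. In the second it is \eqref{eq:split} with T3, and in the third \eqref{eq:split} with T4. In the last row, apply \eqref{eq:split} to the components. If $\T\vphi$, they are all true; so $X^-\vphi$ fails, and $X^+\vphi$ and $\Delta\vphi$ both say that they are all determinate. If $\neg\T\vphi$, one of them is untrue; so $X^+\vphi$ fails, and the first disjunct of $\Delta\vphi$ implies the second, which is $X^-\vphi$.

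By \eqref{eq:split} and \eqref{eq:split2}, the two Kripkean clauses for $\vphi$ are equivalent, respectively, to
\[
\T\vphi\to(\D\vphi\lra\Delta\vphi)\qquad\text{and}\qquad\neg\T\vphi\to(\D\vphi\lra\Delta\vphi).\qedhere
\]
\end{proof}

We also need an induction familiar from work on $\kf$; compare \cite{can89} and \cite[Ch.~15]{hal14}.

\begin{lemma}\label{lem:ind}
Let $X$ and $Y$ be Kleene.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X\vphi\to Y\vphi$ for all literals, then the same holds for all sentences.
\item If $X$ is regular on literals, then it is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Use formal induction on the number of logical symbols in $\vphi$, proving each claim for $\vphi$ and $\neg\vphi$ together. The atomic case is the hypothesis. In the last two rows of the table, $X^+\vphi$ and $X^-\vphi$ are positive conditions on sentences simpler than $\vphi$ and their negations, which gives the step for (i). For (ii), the conditions for $\vphi(s)$ and for $\vphi(t)$ mention $\psi(s)$ and $\psi(t)$, respectively, for the same simpler formulae $\psi(v)$.
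\end{proof}

\section{$\cdt$ and $\kf$'s Classical Closure}

Write $\K x$ for $\T(\T\bar x)$, the inner layer of truth.

\begin{dfn}[$\cdt$, $\ckf$]
$\cdt$ is the $\lt$-theory obtained from $\cdp$ by letting Greek letters range over $\lt$ and reading $\D x$, also inside codes, as $\T(\T\bar x)\lor\T(\F\bar x)$. The $\lt$-theory $\ckf$ has the axioms T1, T4--T6, R1, and
\begin{align}
&\K\text{ is Kripkean} \tag{T7--T15}\\
&\K x\to\T x. \tag{TDel}
\end{align}
\end{dfn}

In both theories R1 yields
\begin{equation}\label{eq:K}
\T(\T t)\lra\K t^\circ\qquad\text{and}\qquad\D x\lra\K x\lor\K\neg x.
\end{equation}

\begin{remark}
In \cite{cani}, T7--T15 are listed one by one, with $\T\T$ for $\K$ and $\T\F$ for $\K\neg$.\footnote{The last disjunct of T11 is misprinted there as $\T\T\psi$, for $\T\F\psi$.} In T12 and T13 the quantifier over terms stands inside the outer $\T$. This makes no difference: by external induction on $A$, the axioms T1, T4--T6 and R1 make $\T(A(\bar x))$ equivalent to $A(x)$ with $\K$ in place of $\T$.
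\end{remark}

The assumption on non-sentences is the counterpart of TDel for falsity:
\begin{equation}\tag{N}
\forall x\,(\K\neg x\to\neg\T x).
\end{equation}
For sentences $x$ it follows from TDel and T4. Hence it also holds outright, given TDel and T4, if only sentences are true.

\begin{prop}\label{prop:id}
$\cdt+\textup{(N)}$ and $\ckf+\textup{(N)}$ are identical theories.
\end{prop}

\begin{proof}
By \eqref{eq:K}, T3 says $\K x\lor\K\neg x\to(\K x\lra\T x)$, which implies TDel. Conversely, TDel, (N) and \eqref{eq:K} give \eqref{eq:split} for $X=\K$ and all $x$, which implies T3. So both theories prove T3, TDel and \eqref{eq:split}. By Lemma~\ref{lem:split}, the remaining axioms T7--T15 of $\ckf$ are then equivalent to D1, D2, D4--D6.

It remains to derive R2, T2$^+$ and D3 from the fact that $\K$ is Kripkean. The value of $\K$ on a literal depends only on the values of its terms. So $\K$ is regular by Lemma~\ref{lem:ind}(ii), and R2 follows by \eqref{eq:K}.

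Now let $x=t^\circ$. The sentence $\D t$ has the form $\T a\lor\T b$, where the closed terms $a,b$ denote the sentences $\T\bar x$ and $\F\bar x$. Both $\T(\D t)$ and $\K(\D t)$ are therefore equivalent to $\K a^\circ\lor\K b^\circ$. By the second row of the table this is $\K x\lor\K\neg x$, that is, $\D x$. We have obtained T2$^+$, and D3 follows as well, since
\[
\K(\neg\D t)\;\Rightarrow\;\K(\neg\T a)\;\Rightarrow\;\K(\neg\T\bar x)\;\Rightarrow\;\K\neg x\;\Rightarrow\;\D x.\qedhere
\]
\end{proof}

\section{The Intended Models}

The next lemma will be used both in $\nat$ and inside theories.

\begin{lemma}\label{lem:clos}
Let $Y$ be a closure of $X$ that holds only of sentences. Then $Y$, in place of $\T$, satisfies $\ckf$ iff $X$ is Kripkean, is consistent, and holds only of sentences. In that case $Y$ also satisfies \textup{(N)}.
\end{lemma}

\begin{proof}
$Y$ satisfies R1 by Lemma~\ref{lem:ind}(ii), and the predicate $\K$ formed from $Y$ is $X$. So $Y$ satisfies $\ckf$ iff $X$ is Kripkean and included in $Y$. The inclusion makes $X$ consistent and confines it to sentences, because $Y$ has these properties.

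Conversely, if $X$ has the three properties, Lemma~\ref{lem:ind}(i) reduces the inclusion to literals. On equations and their negations $X$ and $Y$ agree. Moreover,
\[
X(\T t)\Rightarrow Xt^\circ\Rightarrow Y(\T t),\qquad
X(\neg\T t)\Rightarrow X\neg t^\circ\Rightarrow\neg Xt^\circ\Rightarrow Y(\neg\T t).
\]
Finally, (N) holds because $Y$ holds only of sentences.
\end{proof}

For a set $X$, let $\mathscr K(X)$ consist of the sentences $\vphi$ other than negations such that $X^+\vphi$, together with the sentences $\neg\vphi$ such that $X^-\vphi$. This is the Strong Kleene jump.\footnote{The jump displayed in \cite[\S3]{cani} also accepts $\neg\T t$ whenever $t^\circ$ is not a sentence. That clause has to be omitted, since it falsifies T15 and D2 in the resulting models.} Its fixed points are exactly the Kripkean sets of sentences, and its least fixed point is consistent \cite{kri75}. The \emph{classical closure} of $X$ is $\mathbb T_X=\{\vphi: (\nat,X)\vDash\vphi\}$.

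\begin{prop}[$\nat$-categoricity]\label{prop:cat}
For a set $S$ of sentences, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\nat,S)\vDash\cdt$;
\item $(\nat,S)\vDash\ckf$;
\item $S=\mathbb T_X$ for a consistent fixed point $X$ of $\mathscr K$.
\end{enumerate}
\end{prop}

\begin{proof}
Both theories prove TDel and T4, so (N) holds under either of (i) and (ii). These are therefore equivalent by Proposition~\ref{prop:id}. By Tarski's clauses, $\mathbb T_X$ is the unique set of sentences that is a closure of $X$. Under (ii), $S$ is a closure of the extension of $\K$, by \eqref{eq:K}. So Lemma~\ref{lem:clos} gives the equivalence of (ii) and (iii).
\end{proof}

\section{Interpretations}

\begin{dfn}
Predicates $X,Y$ form a \emph{truth pair} if $Y$ is a closure of $X$, and $X$ is consistent and Kripkean at every sentence, except possibly at those $\T t$ for which $t^\circ$ is not a sentence.

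The theory $\ctkf$ has a second truth predicate $\mathbf T$. Its axioms say that $\T,\mathbf T$ form a truth pair and that, when $t^\circ$ is not a sentence, $\T(\T t)\lra\T t^\circ$ and $\T(\neg\T t)$.
\end{dfn}

\begin{lemma}\label{lem:pair}
Each of $\ctkf$, $\ckf$, $\cdp$ and $\cdt$ defines a truth pair.
\end{lemma}

\begin{proof}
For $\ctkf$ this is immediate. In $\ckf$ take $\K,\T$, where $\K$ is consistent by TDel and T4.

In $\cdp$ or $\cdt$, let $Xx$ be $\D x\land\T x$. By D4 and T4 we have \eqref{eq:split} for sentences. So $X$ is consistent, and Lemma~\ref{lem:split} gives the required clauses. Let $\vphi^*$ result from $\vphi$ by replacing each atom $\T r$ with $\D r\land\T r$, and let $Y\vphi$ be $\T\vphi^*$. Then $Y$ inherits T1 and T4--T6. By T5, T2$^+$ and T3, $Y(\T t)$ is equivalent to $\D t^\circ\land\T t^\circ$, which is $Xt^\circ$.
\end{proof}

We use a self-referential translation of the kind employed in \cite[\S\S3--4]{cani}, with an adjustable default value. Fix a language $\mathcal L\in\{\lt,\ld\}$ and an $\lt$-sentence $j$. For an $\mathcal L$-formula $\vphi$, obtain $\vphi^\delta$ by replacing each atom $\T r$ with $\T\delta(r)$, and each atom $\D r$ with the defined formula $\D\delta(r)$. Put
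\[
\delta(x)=x^\delta\ \text{ if $x$ is an $\mathcal L$-sentence},\qquad\delta(x)=j\ \text{ otherwise}.
\]
The translation fixes equations and commutes with the logical operations and with substitution of closed terms. Every value of $\delta$ is an $\lt$-sentence. The sentence $j$ may itself mention $\delta$.

\begin{remark}
If $\lnat$ has a symbol for $\delta$, the definition is not circular, as it mentions only the code of that symbol. If not, read $P\delta(r)$, for $P\in\{\T,\D\}$, as $\forall y(\rho(r,y)\to Py)$, after renaming the variables of $\vphi$ to avoid clashes. The diagonal lemma supplies an arithmetical $\rho$ that defines the graph of the resulting $\delta$. By external induction on $\rho$, a Kleene predicate that evaluates equations correctly does the same for the closed instances of $\rho$. Hence the predicates used below treat $P\delta(t)$ and its negation just as they treat $P\bar n$ and its negation, for $n=\delta(t^\circ)$. This is all we use of the notation.
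\end{remark}

\begin{lemma}\label{lem:pull}
A theory that defines a truth pair $\lnat$-interprets both $\ctkf$ and $\ckf+\textup{(N)}$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the pair and take $\mathcal L=\lt$. Let $X'x$ be $X\delta(x)$, and let $Y'x$ say that $x$ is a sentence and $Y\delta(x)$. Since $\delta(t^\circ)$ is always a sentence, for every $t$ we have
\[
Y'(\T t)\lra X't^\circ,\qquad X'(\T t)\lra X't^\circ,\qquad X'(\neg\T t)\lra X\neg\delta(t^\circ).
\]
The other clauses, and consistency, are inherited because $\delta$ commutes with the logical operations. So $X',Y'$ form a truth pair, and if $t^\circ$ is not a sentence then $X'(\neg\T t)\lra X\neg j$.

For $j=(0=1)$ we have $X\neg j$, so $X',Y'$ satisfy $\ctkf$.

Next let $j$ be $\neg\T\delta(\bar0)$. Since $\delta(0)=j$, this is a liar sentence: $Xj\lra X\neg j$. By consistency both sides fail. So $X'$ holds only of sentences, and if $t^\circ$ is not a sentence then $X'(\neg\T t)$ and $X'\neg t^\circ$ both fail. Thus $X'$ is Kripkean, and $Y'$ satisfies $\ckf+\textup{(N)}$ by Lemma~\ref{lem:clos}.

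In both cases induction axioms translate to induction axioms.
\end{proof}

\begin{prop}\label{prop:int}
$\cdt$, $\ckf$, $\cdp$ and $\ctkf$ are mutually $\lnat$-interpretable.
\end{prop}

\begin{proof}
By Lemmata~\ref{lem:pair} and~\ref{lem:pull}, each of them interprets $\ctkf$ and $\ckf+\textup{(N)}$. The latter contains $\cdt$ by Proposition~\ref{prop:id}, so it suffices to interpret $\cdp$ in it. As in \cite[\S3]{cani}, take $\mathcal L=\ld$, with $j=(0=1)$, and translate $\T x$ and $\D x$ as $\T\delta(x)$ and $\D\delta(x)$. Every axiom of $\cdp$ becomes an instance of the same axiom of $\cdt$: formulae $\vphi$ are replaced by $\vphi^\delta$, and in T2$^+$, T3, D2 and D3 the term $t$ is replaced by $\delta(t)$.
\end{proof}

\section{Assessment}\label{sec:ass}

The theories, the models and the results reproved here are due to Castaldo and Nicolai, and the passage from $\D$ and $\T$ to their conjunction is due to Fujimoto and Halbach. The simplification comes from Lemma~\ref{lem:split}, which gives both inclusions between $\cdt$ and $\ckf$ and, applied once more, replaces the appeal to \cite[Theorem 7.12]{fuha}. Lemma~\ref{lem:clos} likewise serves for both the models and the interpretations. We have not treated the complete and symmetric variants of \cite[\S6]{cani}.

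We end by showing that the provisos on non-sentences lose nothing.

First, (N) follows from $\ckf$ and $\cdt$ taken together. Indeed, $\K\neg x$ gives $\K(\neg\T\bar x)$ by T15, hence $\neg\K x$ by TDel and T4, hence $\neg\T x$ by T3. So any assumption over which the two theories coincide makes them prove (N). Alternatively, one can secure (N) by changing the coding: if the negation function in $\F$ sends every non-sentence to $0=1$, both theories prove (N) from TDel and T1. The proof of Proposition~\ref{prop:id} assumes nothing about that function on non-sentences, so it then gives the identity with no added axiom.

Second, under the usual coding $\ckf$ does not prove T3. Let $n$ be an open formula, let $m=\neg n$, and let $X$ be the least set with $X=\mathscr K(X)\cup\{m\}$. By the usual induction on stages, $X$ never contains both $x$ and $\neg x$. The check of literals in Lemma~\ref{lem:clos} therefore shows that $X\subseteq\mathbb T_X\cup\{m\}$. So $S=\mathbb T_X\cup\{m,n\}$ satisfies $\ckf$, with $\K$ defining $X$. In this model $\D n$ and $\T n$ hold, while $\K n$ fails.

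The same model shows that $\nat$-categoricity must be understood as a statement about sets of sentences, as in Proposition~\ref{prop:cat}: it satisfies $\ckf$, but it is not of the form $\mathbb T_Z$ for any $Z$.

\end{document}
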